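\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ba}{\partial_t^{1-\alpha}}
\newcommand{\fInt}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\iprod}[1]{\left\langle#1\right\rangle}

\begin{document}

\title{Sharp error bounds for a second-order scheme for a time-fractional
Fokker--Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $L1$ scheme of Mustapha, Knio and Le Ma\^{\i}tre for a fractional
Fokker--Planck equation with a space- and time-dependent driving force is
analyzed for every order $\alpha\in(0,1)$. A discrete energy identity shows that
the scheme is stable for $L_2$ initial data on time meshes with arbitrary step
ratios, with a constant that stays bounded as $\alpha\to1$. On a mesh with
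grading exponent $\gamma\ge1$, we prove that the maximum nodal error has order
$\min\{\gamma(\sigma+\alpha),2\}$, where $\sigma$ is the regularity exponent of
the solution, and that this order cannot be improved. This is the rate that
those authors observed numerically. Their theory required $\alpha>1/2$, smooth
data, and a stronger grading. We also prove time-weighted error bounds, which
give second-order accuracy at positive times for initial data that are only in
$L_2$.
\end{abstract}

\section{Introduction}
This paper concerns the time discretization of the fractional Fokker--Planck
equation
\begin{equation}\label{eq:ibvp}
\partial_tu-\nabla\cdot\big(\kappa\nabla\Ba u-F\,\Ba u\big)=f
\quad\text{in }\Omega\times(0,T],
\end{equation}
with $u=0$ on $\partial\Omega$ and $u(0)=u_0$. Here $\Omega\subset\mathbb R^d$ is
a bounded convex polyhedron, $0<\alpha<1$, and
\[
\Ba v=\partial_t\fInt^\alpha v,\qquad
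\fInt^\alpha v(t)=\int_0^t\omega_\alpha(t-s)v(s)\,ds,\qquad
\omega_\alpha(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)}.
\]
We assume that $\kappa\in L_\infty(\Omega)$ with $\kappa\ge\kappa_{\min}>0$, that
$F\in C^2([0,T];W^1_\infty(\Omega)^d)$, that $f\in L_1(0,T;L_2(\Omega))$, and
that $u_0\in L_2(\Omega)$. The norms of $L_2(\Omega)$ and $H^i(\Omega)$ are
written $\|\cdot\|$ and $\|\cdot\|_i$. The symbol $\iprod{\cdot,\cdot}$ denotes
both the $L_2$ inner product and the pairing of $H^{-1}(\Omega)$ with
$H^1_0(\Omega)$. As in (McLean et al.\ (2020)), a solution satisfies the
time-integrated form of \eqref{eq:ibvp} in $H^{-1}(\Omega)$.

If $F$ does not depend on $t$, then \eqref{eq:ibvp} can be rewritten with a
Caputo derivative, and the numerical analysis of such equations is well
developed. Kopteva and Meng (2020) obtained pointwise-in-time error bounds on
graded meshes from barrier functions. Jin et al.\ (2020) treated non-smooth data
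by a corrected convolution quadrature, and Mustapha et al.\ (2024) analyzed an
$\alpha$-robust second-order scheme. See (Kopteva and Wang (2026)) for recent
work on an $L2$ method.

That reformulation is not available when $F=F(x,t)$. For the spatially discrete
problem, Le et al.\ (2018) and McLean and Mustapha (2022) covered all $\alpha$
and non-smooth data. Less is known about time stepping. Schemes of backward
Euler type were analyzed for $\alpha>1/2$ in (Le et al.\ (2016), Huang et al.\
(2020)). The closest earlier work is that of Mustapha, Knio and Le Ma\^{\i}tre
(2021), who extended the $L1$ scheme of (Mustapha (2020)) to \eqref{eq:ibvp}.
They used the mesh $t_n=(n\tau)^\gamma$ and assumed that
\begin{equation}\label{eq:reg}
\|\Ba u(t)\|+t\|\partial_t^{2-\alpha}u(t)\|\le Mt^{\alpha-1},\qquad
\|u''(t)\|_1+t\|u'''(t)\|_1\le Mt^{\sigma+\alpha/2-2},
\end{equation}
with $0<\sigma\le\alpha$. For $1/2<\alpha<1$, they proved stability when
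$u_0\in H^1_0(\Omega)$, and an error of order $\tau^{\sigma+\alpha/2}$ if
$\gamma=1$ and of order $\tau^2$ if $\gamma>2/(\sigma+\alpha/2)$. Their
experiments indicated the better order $\min\{\gamma(\sigma+\alpha),2\}$ for all
$\alpha$. They also indicated a time-weighted error bound in an example with
$\sigma<0$, a case that was left open. We know of no proof of either
observation.

We prove both, for the same scheme. Throughout, \eqref{eq:reg} is understood to
include $u\in C^3((0,T];H^1_0(\Omega))$, with $M$ large enough that
$\|u(T)\|_1+\|u'(T)\|_1\le M$. We allow $-\alpha\le\sigma<1$. In the non-smooth
range $\sigma\le0$, and only there, we also assume
\begin{equation}\label{eq:reg0}
\|u(t)-u_0\|\le Mt^{\sigma+\alpha}.
\end{equation}
For example, let $\kappa$ be Lipschitz, let $F$ be smooth in $t$, and let
$\|f^{(j)}(t)\|\le ct^{\alpha-1-j}$ for $0\le j\le3$. If $u_0$ lies in
$\dot H^r(\Omega)$, the domain of $(-\nabla\cdot\kappa\nabla)^{r/2}$, with
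$0\le r\le2$, then the estimates in (Sections 3 and 4, McLean et al.\ (2020))
give \eqref{eq:reg} and \eqref{eq:reg0} with $\sigma+\alpha=r\alpha/2$. Our main
result, Theorem~\ref{thm:main}, is that the $L1$ solution $U$ satisfies
\[
t_n^\theta\,\|U(t_n)-u(t_n)\|\le C\tau^{\min\{\gamma(\sigma+\alpha+\theta),\,2\}}
\quad\text{for } 0<\alpha<1,\ \ \gamma\ge1,\ \
0\le\theta<1-\max\{\alpha/2,\sigma\}.
\]
With $\theta=0$, this gives second order uniformly in time as soon as
$\gamma(\sigma+\alpha)\ge2$, with no logarithmic loss at the threshold. With
$\sigma=-\alpha$, $\theta=1/2$ and $\gamma=4$, it gives an error
$O(t_n^{-1/2}\tau^2)$ for $u_0\in L_2(\Omega)$.

The main tool is an exact energy identity, valid on every mesh, for the average
of $\Ba U$ over a step divided by the average of $\omega_\alpha$. Several
ingredients have precedents. Testing with the averaged fractional derivative
comes from (Mustapha et al.\ (2021)). Our energy is a time-weighted variant of
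the memory functional in (Alsaedi et al.\ (2015), Quan et al.\ (2022)), and
positivity of time-weighted fractional kernels was studied by Quan et al.\
(2020). Liao et al.\ (2023) found a different, unweighted identity for the
averaged derivative under a step-ratio condition. Our weighted bounds combine a
local energy estimate with an estimate in a weaker norm, in the spirit of
(Nitsche and Schatz (1974)).

Section~\ref{sec:scheme} recalls the scheme and proves the energy identity.
Section~\ref{sec:stab} establishes stability on arbitrary meshes
(Theorem~\ref{thm:stab}) and weighted stability on graded meshes
(Theorem~\ref{thm:wstab}). Section~\ref{sec:interp} bounds the interpolation
error for every $\gamma\ge1$, and Section~\ref{sec:error} contains the
convergence theorem. In Section~\ref{sec:full} we add finite elements in space,
prove that the rates are sharp, and compare them with the published
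computations.

\section{The $L1$ time-stepping scheme and preliminary results}\label{sec:scheme}

Let $0=t_0<t_1<\dots<t_N=T$ be any mesh, with $I_n=(t_{n-1},t_n)$ and
$\tau_n=t_n-t_{n-1}$. We write $v^n=v(t_n)$ and $\Delta v^n=v^n-v^{n-1}$, and
$\check v$ denotes the piecewise linear interpolant of $v$. Put
\[
F^{n-\frac12}=\tfrac12(F^{n-1}+F^n),\qquad
\A_nv=-\nabla\cdot(\kappa\nabla v-F^{n-\frac12}v).
\]
Young's inequality gives, for $v\in H^1_0(\Omega)$,
\begin{equation}\label{eq:garding}
\iprod{\A_nv,v}\ge\frac{\kappa_{\min}}2\|v\|_1^2-c_0\|v\|^2,\qquad
c_0=\frac{\kappa_{\min}}2+\frac{\|F\|_{L_\infty}^2}{2\kappa_{\min}}.
\end{equation}
Given $W^0,f^n\in L_2(\Omega)$ and $g^n\in H^{-1}(\Omega)$, we seek a continuous
piecewise linear function $W:[0,T]\to L_2(\Omega)$ such that
$V=\fInt^\alpha W$ satisfies $V^n\in H^1_0(\Omega)$ and
\begin{equation}\label{eq:scheme}
\Delta W^n+\A_n\Delta V^n=f^n+g^n,\qquad1\le n\le N.
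\end{equation}
The $L1$ solution $U$ of (Mustapha et al.\ (2021)) corresponds to $W^0=u_0$,
$f^n=\int_{I_n}f\,dt$ and $g^n=0$.

We normalize $\Delta V^n=\int_{I_n}\Ba W\,dt$ by setting
\[
m_n=\int_{I_n}\omega_\alpha(t)\,dt,\qquad Q^n=\Delta V^n/m_n.
\]
Since $\omega_\alpha$ decreases and $t_{n-1}^\alpha\ge t_{n-1}t_n^{\alpha-1}$,
\begin{equation}\label{eq:m}
\tau_n\omega_\alpha(t_n)\le m_n\le
\min\{\alpha^{-1}\tau_n\omega_\alpha(t_n),\ \omega_{\alpha+1}(\tau_n)\}.
\end{equation}
For $0\le s<t$, define
\[
K(t,s)=\frac{\omega_\alpha(t-s)}{\omega_\alpha(t)}=\Big(1-\frac st\Big)^{\alpha-1},
\qquad k_t(s)=\partial_sK(t,s)=\frac{1-\alpha}{t-s}\,K(t,s).
\]
Both $k_t(s)$ and $(t-s)k_t(s)$ are nonincreasing in $t$. The discrete energy is
\[
E_n=\|W^n\|^2+\int_0^{t_n}k_{t_n}(s)\|W^n-W(s)\|^2\,ds,\qquad E_0=\|W^0\|^2.
\]
When one step $n$ is under discussion, we abbreviate $a=t_{n-1}$, $b=t_n$, and
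\[
\bar k(s)=\frac1{m_n}\int_a^b\omega_\alpha(t)k_t(s)\,dt
=\frac{\omega_\alpha(a-s)-\omega_\alpha(b-s)}{m_n},\qquad0\le s<a.
\]
Then $k_b\le\bar k\le k_a$, so the function
\[
d_n(s)=(\bar k-k_b)(s)\,\|W(b)-W(s)\|^2+(k_a-\bar k)(s)\,\|W(a)-W(s)\|^2
\]
is nonnegative. The next two lemmas hold for every continuous piecewise linear
$W$.

\begin{lemma}\label{lem:identity}
Let $\delta_n=\int_0^a(\bar k-k_b)\,ds\ge0$. For $1\le n\le N$,
\[
2\iprod{\Delta W^n,Q^n}=E_n-E_{n-1}+D_n,\quad\text{where}\quad
D_n=\frac{1-\alpha}{1+\alpha}\,\delta_n\|\Delta W^n\|^2+\int_0^ad_n\,ds\ge0.
\]
\end{lemma}
\begin{proof}
Put $w=\Delta W^n$ and $z(s)=W(a)-W(s)$. We have
$\Ba W=\omega_\alpha W^0+\fInt^\alpha W'$, and an integration by parts over
$(0,a)$ shows that
\[
\Ba W(t)=\omega_\alpha(t)\Big(W(a)+\int_0^ak_t\,z\,ds\Big)
+\omega_{\alpha+1}(t-a)\frac w{\tau_n},\qquad t\in I_n.
\]
Integrating over $I_n$ gives
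\begin{equation}\label{eq:Q}
Q^n=W(a)+\int_0^a\bar k\,z\,ds+\frac{\bar K}{1+\alpha}\,w,\qquad
\bar K=\frac{\omega_{\alpha+1}(\tau_n)}{m_n}=1+\int_0^a\bar k\,ds.
\end{equation}
Next, $W(b)-W(s)$ equals $z(s)+w$ on $(0,a)$ and $(b-s)w/\tau_n$ on $I_n$. Also
\[
1+\int_0^ak_b\,ds=K(b,a),\qquad
\int_a^bk_b(s)\frac{(b-s)^2}{\tau_n^2}\,ds=\frac{1-\alpha}{1+\alpha}K(b,a).
\]
Hence
\[
E_n-E_{n-1}=2\iprod{w,W(a)}+\frac{2K(b,a)}{1+\alpha}\|w\|^2
+\int_0^a\Big(2k_b\iprod{w,z}-(k_a-k_b)\|z\|^2\Big)\,ds.
\]
Since $\bar K-K(b,a)=\delta_n$, subtracting this from $2\iprod{w,Q^n}$ leaves
\[
\frac{2\delta_n}{1+\alpha}\|w\|^2
+\int_0^a\Big(2(\bar k-k_b)\iprod{w,z}+(k_a-k_b)\|z\|^2\Big)\,ds.
\]
This equals $D_n$, because $2\iprod{w,z}=\|z+w\|^2-\|z\|^2-\|w\|^2$.
\end{proof}

The dissipation $D_n$ controls the recent history of $W$. For $\ell>0$, let
$a_\ell=\max\{a-\ell,0\}$ and
\[
D_{n,\ell}=\int_{a_\ell}^ad_n\,ds\le D_n,\qquad
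P_{n,\ell}=\max_{t\in\{a,b\}}\Big(\|W(t)\|
+\int_0^{a_\ell}k_a(s)\|W(t)-W(s)\|\,ds\Big).
\]

\begin{lemma}\label{lem:diss}
For $1\le n\le N$ and $\ell>0$,
\begin{gather}
\int_{a_\ell}^ak_a(s)\|W(a)-W(s)\|^2\,ds
\le\frac{2(\ell+\tau_n)}{\alpha\tau_n}D_{n,\ell},\label{eq:diss1}\\
m_n\|Q^n\|^2\le\frac4\alpha\,\omega_{\alpha+1}(\ell)D_{n,\ell}
+2m_nP_{n,\ell}^2.\label{eq:diss2}
\end{gather}
\end{lemma}
\begin{proof}
For $s<a<t<b$, the monotonicity of $(t-s)k_t(s)$ implies
\[
k_a-k_t\ge\frac{t-a}{b-s}\,k_a,\qquad k_t-k_b\ge\frac{b-t}{b-s}\,k_t.
\]
Multiply by $\omega_\alpha(t)/m_n$ and integrate over $I_n$. In the first
inequality, use
$\int_a^b(t-a)\omega_\alpha\,dt\ge\tau_n^2\omega_\alpha(b)/2\ge\alpha\tau_nm_n/2$,
which follows from \eqref{eq:m}. In the second, apply Chebyshev's integral
inequality to the decreasing functions $b-t$ and $\omega_\alpha(t)k_t(s)$. We get
\begin{equation}\label{eq:kdiff}
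k_a-\bar k\ge\frac{\alpha\tau_n}{2(b-s)}\,k_a,\qquad
\bar k-k_b\ge\frac{\tau_n}{2(b-s)}\,\bar k.
\end{equation}
The first of these proves \eqref{eq:diss1}.

By \eqref{eq:Q}, $Q^n=(\alpha Q_a+Q_b)/(1+\alpha)$, where
$Q_t=W(t)+\int_0^a\bar k(s)(W(t)-W(s))\,ds$. From
$\omega_\alpha(b-s)\ge\frac{a-s}{b-s}\,\omega_\alpha(a-s)$ we obtain
$m_n\bar k(s)(b-s)/\tau_n\le\omega_\alpha(a-s)$. Thus, for $t\in\{a,b\}$, the
Cauchy--Schwarz inequality and \eqref{eq:kdiff} give
\begin{align*}
m_n\Big\|\int_{a_\ell}^a\bar k\,(W(t)-W(s))\,ds\Big\|^2
&\le\omega_{\alpha+1}(\ell)\int_{a_\ell}^a\frac{\tau_n\bar k}{b-s}\|W(t)-W(s)\|^2ds\\
&\le\frac2\alpha\,\omega_{\alpha+1}(\ell)D_{n,\ell}.
\end{align*}
The remaining part of $Q_t$ has norm at most $P_{n,\ell}$, and \eqref{eq:diss2}
follows.
\end{proof}

We also need a weighted positivity property of the type studied in (Quan et al.\
(2020)). A short proof is included.

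\begin{lemma}\label{lem:pos}
If $W:[0,T]\to L_2(\Omega)$ is continuous, then for $0<t\le T$,
\[
\Big\|\int_0^tW\,ds\Big\|^2\le
2\Gamma(\alpha)\int_0^ts^{1-\alpha}\iprod{W,\fInt^\alpha W}\,ds.
\]
\end{lemma}
\begin{proof}
Expand $(1-x)^{\alpha-1}=\sum_{i\ge0}\beta_ix^i$, where $\beta_0=1$,
$\beta_i\ge0$ and $\sum\beta_i/(i+1)=1/\alpha$. With
$y_i(t)=\int_0^t(s/t)^iW(s)\,ds$, we have the uniformly convergent series
$\Gamma(\alpha)t^{1-\alpha}\fInt^\alpha W=\sum\beta_iy_i$. Since
$W=y_i'+(i/t)y_i$, it follows that
$\int_0^t\iprod{W,y_i}ds\ge\frac12\|y_i(t)\|^2$. Sum over $i$ and keep only the
term $i=0$ on the right.
\end{proof}

The error analysis uses the graded mesh
\begin{equation}\label{eq:mesh}
t_n=(n\tau)^\gamma,\qquad\tau=T^{1/\gamma}/N,\qquad\gamma\ge1.
\end{equation}
Generic constants $C$ are independent of $n$ and $N$. Unless stated otherwise,
they may depend on $\Omega$, $T$, $\kappa$, $F$, $M$ and the exponents involved.
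Elementary calculations and \eqref{eq:m} show that
\begin{equation}\label{eq:meshprop}
\frac{t_n}n\le\tau_n\le\gamma\frac{t_n}n,\qquad
\frac{t_n^\alpha}{Cn}\le m_n\le C\frac{t_n^\alpha}n,\qquad
t_{n+1}\le2^\gamma t_n,\qquad
1\le\frac{\tau_{n+1}}{\tau_n}\le1+\frac Cn,
\end{equation}
for $n\ge1$. We use these properties without further comment. Because
$t_j=t_n(j/n)^\gamma$,
\begin{equation}\label{eq:sum}
\sum_{j=1}^nt_j^\beta j^{-1-p}\le
\max\Big\{1,\frac1{\gamma\beta-p}\Big\}\,t_n^\beta n^{-p}
\qquad\text{if }p<\gamma\beta.
\end{equation}
Finally, if $v^0=0$, then summation by parts gives
\begin{equation}\label{eq:sbp}
\Big\|\sum_{j=1}^nF^{j-\frac12}\Delta v^j\Big\|
\le C\Big(\|v^n\|+\sum_{j=1}^{n-1}\tau_j\|v^j\|\Big).
\end{equation}

\section{Stability analysis}\label{sec:stab}

Let $\ell_0$ be the largest number in $(0,T]$ with
$16c_0\omega_{\alpha+1}(\ell_0)\le\alpha$, and put $c_1=16c_0(T/\ell_0)^2$. From
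now on we assume that
\begin{equation}\label{eq:step}
4c_1\,\omega_{\alpha+1}(\tau_n)\le1\qquad\text{for }1\le n\le N.
\end{equation}
This restricts only the largest step. For each $\alpha_0>0$, the number $c_1$ is
bounded for $\alpha\in[\alpha_0,1)$.

By \eqref{eq:Q}, $\Delta V^n$ is the sum of
$\tau_n^\alpha\Delta W^n/\Gamma(\alpha+2)$ and an element of $L_2(\Omega)$ known
from the earlier steps. So \eqref{eq:scheme} is an elliptic problem for
$\Delta V^n$ with operator $\Gamma(\alpha+2)\tau_n^{-\alpha}+\A_n$. This operator
is coercive by \eqref{eq:garding} and \eqref{eq:step}, and therefore $W$ exists
and is unique.

Test \eqref{eq:scheme} with $2Q^n\in H^1_0(\Omega)$. Lemma~\ref{lem:identity},
\eqref{eq:garding}, Young's inequality and \eqref{eq:diss2} give, for
$0<\ell\le\ell_0$,
\begin{equation}\label{eq:basic}
E_n-E_{n-1}+D_n\le\frac12D_{n,\ell}+4c_0m_nP_{n,\ell}^2
+\frac{\|g^n\|_{-1}^2}{\kappa_{\min}m_n}+2\iprod{f^n,Q^n}.
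\end{equation}

\begin{lemma}\label{lem:stab}
If $f^j=0$ for $j\ge2$, then for $1\le n\le N$,
\[
E_n\le2e^{2c_1\omega_{\alpha+1}(T)}\Big(\|W^0\|^2+4\|f^1\|^2
+\sum_{j=1}^n\frac{\|g^j\|_{-1}^2}{\kappa_{\min}m_j}\Big).
\]
\end{lemma}
\begin{proof}
Let $Y_n=\max_{0\le j\le n}E_j$, so that $\|W(s)\|^2\le Y_n$ for $s\le t_n$. Take
$\ell=\ell_0$. Since $1+\int_0^{a_\ell}k_a\,ds\le T/\ell_0$, we have
$4c_0P_{n,\ell}^2\le c_1Y_n$. Moreover, $Q^1=(\alpha W^0+W^1)/(1+\alpha)$, so
$2|\iprod{f^1,Q^1}|\le4\|f^1\|^2+Y_n/4$. Sum \eqref{eq:basic}, take the maximum
over the upper limit, and use $c_1m_n\le1/4$. This yields
\[
\frac12Y_n\le\|W^0\|^2+4\|f^1\|^2
+\sum_{j=1}^n\frac{\|g^j\|_{-1}^2}{\kappa_{\min}m_j}+c_1\sum_{j=1}^{n-1}m_jY_j.
\]
As $\sum_{j\le N}m_j=\omega_{\alpha+1}(T)$, the ordinary discrete Gronwall
inequality finishes the proof.
\end{proof}

The lemma holds on every mesh, so we may move the origin to any node. This gives
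our first stability result.

\begin{theorem}\label{thm:stab}
Let $0<\alpha_0\le\alpha<1$. On any mesh satisfying \eqref{eq:step}, the solution
of \eqref{eq:scheme} obeys
\begin{equation}\label{eq:stab}
\|W^n\|\le C\Big(\|W^0\|+\sum_{j=1}^n\|f^j\|
+\Big(\sum_{j=1}^n\frac{\|g^j\|_{-1}^2}{m_j}\Big)^{1/2}\Big),
\end{equation}
where $C$ depends only on $\alpha_0$, $T$, $\kappa_{\min}$ and
$\|F\|_{L_\infty}$. In particular,
\[
\|U(t_n)\|\le C\Big(\|u_0\|+\int_0^{t_n}\|f\|\,dt\Big).
\]
If $\nabla\cdot F\ge0$, then \eqref{eq:step} is not needed and
$\|U(t_n)\|\le\|u_0\|+\sqrt{2/(1+\alpha)}\int_0^{t_n}\|f\|\,dt$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:stab} bounds the part of $W$ generated by $W^0$ and the $g^j$.
The part generated by a single $f^i$ vanishes on $[0,t_{i-1}]$. After translation
by $t_{i-1}$, it solves a problem of the form \eqref{eq:scheme} on the translated
mesh, with zero initial value and with source $f^i$ in the first step. By
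Lemma~\ref{lem:stab}, its norm is at most $C\|f^i\|$. Adding the parts proves
\eqref{eq:stab}.

If $\nabla\cdot F\ge0$, then $\iprod{\A_nv,v}\ge\kappa_{\min}\|\nabla v\|^2$. So
every step is uniquely solvable, and $E_n-E_{n-1}\le2\iprod{f^n,Q^n}$ when
$g^n=0$. The part of $U$ generated by $u_0$ therefore has $E_n\le\|u_0\|^2$. For
the translated part generated by $f^i$, we have $Q^1=W^1/(1+\alpha)$ and
$E_1=2\|W^1\|^2/(1+\alpha)$. Hence $\|W^1\|\le\|f^i\|$ and
$E_n\le E_1\le2\|f^i\|^2/(1+\alpha)$.
\end{proof}

We next show that perturbations made near $t=0$ are damped at later times. For
the rest of this section the mesh is \eqref{eq:mesh}, $0\le\theta<1$, and $W$
solves
\begin{equation}\label{eq:summed}
W^n+\sum_{j=1}^n\A_j\Delta V^j=G^n,\qquad1\le n\le N.
\end{equation}
With $G^0=0$, this is \eqref{eq:scheme} with $g^n=\Delta G^n$, $f^1=-W^0$, and
$f^n=0$ for $n\ge2$. We suppose that, for some $\Lambda\ge0$ and $1\le n\le N$,
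\begin{equation}\label{eq:data}
\|W^0\|\le\Lambda t_1^{-\theta},\qquad
\|G^n\|_{-1}+n\|\Delta G^n\|_{-1}\le\Lambda t_n^{\alpha/2-\theta}.
\end{equation}
Set $B_n=\Lambda+\max_{1\le j\le n}t_j^\theta\|W^j\|$. Then
$\|W(s)\|\le CB_jt_j^{-\theta}$ on $\overline I_j$, and hence
\begin{equation}\label{eq:B}
\|W(s)\|\le CB_ns^{-\theta},\qquad\|V(s)\|\le CB_ns^{\alpha-\theta}
\qquad\text{for }0<s\le t_n.
\end{equation}
Also $\|g^n\|_{-1}^2/m_n\le C\Lambda^2t_n^{-2\theta}/n$. So, for every fixed
$n_*$, Lemma~\ref{lem:stab} gives
\begin{equation}\label{eq:start}
E_n\le C(n_*)\,\Lambda^2t_n^{-2\theta}\qquad\text{for }1\le n\le n_*.
\end{equation}
The following two lemmas bound the local oscillation of $W$ and its time
integral.

\begin{lemma}\label{lem:osc}
For $1\le n\le N$,
\[
X_n:=\int_{t_n/2}^{t_n}k_{t_n}(s)\|W^n-W(s)\|^2\,ds\le CB_n^2t_n^{-2\theta}.
\]
\end{lemma}
\begin{proof}
Write $S_n=B_n^2t_n^{-2\theta}$. We remove from the energy the term that is
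quadratic in the distant past:
\begin{align*}
\widehat E_n&=E_n-\int_0^{t_n/2}k_{t_n}(s)\|W(s)\|^2\,ds\\
&=X_n+\|W^n\|^2+\int_0^{t_n/2}k_{t_n}(s)\big(\|W^n\|^2-2\iprod{W^n,W(s)}\big)\,ds.
\end{align*}
Note that $k_t(s)\le\eta^{-2}/t$ whenever $s\le(1-\eta)t$ and $0<\eta<1$. Since
$\theta<1$, \eqref{eq:B} shows that $|\widehat E_n-X_n|\le CS_n$. It therefore
suffices to prove $\widehat E_n\le CS_n$.

Fix $\eta=\min\{\ell_0/T,\ \alpha/(16\gamma+8)\}$ and
$L=\alpha/(8\eta)\ge2\gamma+1$. Choose an integer $n_1\ge L$, independent of $N$,
such that $\tau_n\le\eta t_{n-1}$ for $n>n_1$. The case $n\le n_1$ is covered by
\eqref{eq:start}. Let $n>n_1$ and $\ell=\eta a$, so that
$\tau_n\le\ell\le\min\{\ell_0,a/2\}$.

Because $|\partial_tk_t|\le2k_t/(t-s)$, we have $k_a-k_b\le C/(nt_n)$ on
$(0,a/2)$. Expanding the squares in $d_n$ and using \eqref{eq:B} gives
\[
D_n-D_{n,\ell}\ge\int_0^{a/2}d_n\,ds
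\ge\int_0^{a/2}(k_a-k_b)\|W(s)\|^2\,ds-\frac CnS_n.
\]
The definition of $\widehat E_n$ gives
\[
\widehat E_n-\widehat E_{n-1}\le E_n-E_{n-1}+\int_0^{a/2}(k_a-k_b)\|W(s)\|^2\,ds.
\]
Combine these two inequalities with \eqref{eq:basic}, in which $f^n=0$,
$P_{n,\ell}^2\le CS_n$ and $m_n\le C/n$. The result is
\[
\widehat E_n-\widehat E_{n-1}+\frac12D_{n,\ell}\le\frac CnS_n.
\]
Now split the integral $X_{n-1}$ at $a-\ell$. By \eqref{eq:diss1}, \eqref{eq:B}
and $\ell/\tau_n\le\eta n$,
\[
\widehat E_{n-1}\le X_{n-1}+CS_n\le\frac{4\eta n}\alpha D_{n,\ell}+CS_n
=\frac n{2L}D_{n,\ell}+CS_n.
\]
Consequently $\widehat E_n\le(1-L/n)\widehat E_{n-1}+CS_n/n$. Since
$0\le1-L/n\le(1-1/n)^L$, the positive parts satisfy
\[
n^L\widehat E_n^+\le(n-1)^L\widehat E_{n-1}^++Cn^{L-1}S_n.
\]
The sequence $n^{L-1}S_n$ is nondecreasing, because $L-1\ge2\gamma\theta$.
Summing from $n_1+1$ to $n$, and using \eqref{eq:start} at $n_1$, we find
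$n^L\widehat E_n^+\le Cn^LS_n$.
\end{proof}

For the time integral we test with $\fInt^\alpha W$, as McLean and Mustapha
(2022) do in continuous time. Here the test function has to be interpolated
first.

\begin{lemma}\label{lem:weak}
Let $\zeta=\min\{\alpha,1-\theta\}$. For $0\le t\le t_n$,
\[
\Big\|\int_0^tW\,ds\Big\|^2\le
Ct_n^{2-2\theta}\Big(\Lambda^2+n^{-\zeta}B_n^2+\sum_{j=1}^{n-1}m_jB_j^2\Big).
\]
\end{lemma}
\begin{proof}
For $j\ge1$, equation \eqref{eq:summed} reads
$W^j-\nabla\cdot(\kappa\nabla V^j)=R^j$, where
$R^j=G^j-\nabla\cdot\sum_{i\le j}F^{i-\frac12}\Delta V^i$. By \eqref{eq:sum},
\eqref{eq:sbp}, \eqref{eq:data} and \eqref{eq:B},
\[
\|R^j\|_{-1}^2\le Ct_j^{\alpha-2\theta}(\Lambda^2+t_j^\alpha B_j^2).
\]
Let $s\in I_j$ with $j\ge2$. Interpolate the equations at $t_{j-1}$ and $t_j$
linearly, and test with $\check V(s)$. The inequalities of Poincar\'e and Young
yield
\[
\iprod{W(s),\check V(s)}\le Ct_j^{\alpha-2\theta}(\Lambda^2+t_j^\alpha B_j^2).
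\]
With $a=t_{j-1}$, we have for $a<s\le t_j$
\[
\|V(s)-V(a)\|\le\int_a^s\omega_\alpha(s-q)\|W(q)\|\,dq
+\int_0^a\big(\omega_\alpha(a-q)-\omega_\alpha(s-q)\big)\|W(q)\|\,dq.
\]
By \eqref{eq:B}, the range $q>a/2$ contributes at most
$CB_jt_j^{-\theta}\tau_j^\alpha$, and the range $q<a/2$ at most
$CB_j\tau_jt_j^{\alpha-1-\theta}$. Hence
$\|V-\check V\|\le CB_jt_j^{\alpha-\theta}j^{-\alpha}$ on $I_j$, and
\[
\iprod{W,V}\le Ct_j^{\alpha-2\theta}
\big(\Lambda^2+(j^{-\zeta}+t_j^\alpha)B_j^2\big)\qquad\text{on }I_j.
\]
This also holds for $j=1$, since $\|W\|\le B_1t_1^{-\theta}$ on $I_1$.
Lemma~\ref{lem:pos} now gives
\[
\Big\|\int_0^tW\,ds\Big\|^2\le C\sum_{j=1}^nt_j^{2-2\theta}
\big(j^{-1}\Lambda^2+j^{-1-\zeta}B_n^2+m_jB_j^2\big).
\]
Apply \eqref{eq:sum} to the first two terms, noting that
$\zeta<\gamma(2-2\theta)$. In the last term, use $m_n\le Cn^{-\zeta}$ for $j=n$.
\end{proof}

\begin{theorem}\label{thm:wstab}
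Let $0<\alpha<1$, $\gamma\ge1$ and $0\le\theta<1$. If $W$ satisfies
\eqref{eq:summed} and \eqref{eq:data} on the mesh \eqref{eq:mesh}, then
$\|W^n\|\le C\Lambda t_n^{-\theta}$ for $1\le n\le N$.
\end{theorem}
\begin{proof}
Let $0<\epsilon\le1/2$. On $((1-\epsilon)t_n,t_n)$ we have
$k_{t_n}\ge(1-\alpha)\epsilon^{\alpha-2}/t_n$. Comparing $W^n$ with the mean of
$W$ over this interval gives
\[
\|W^n\|^2\le\frac{2\epsilon^{1-\alpha}}{1-\alpha}X_n
+\frac8{(\epsilon t_n)^2}\max_{0\le t\le t_n}\Big\|\int_0^tW\,ds\Big\|^2.
\]
By Lemmas~\ref{lem:osc} and~\ref{lem:weak}, with $C$ independent of $\epsilon$,
\[
t_n^{2\theta}\|W^n\|^2\le C(\epsilon^{1-\alpha}+\epsilon^{-2}n^{-\zeta})B_n^2
+C\epsilon^{-2}\Big(\Lambda^2+\sum_{j=1}^{n-1}m_jB_j^2\Big).
\]
Fix $\epsilon$, and then $n_2$, so that the coefficient of $B_n^2$ is at most
$1/4$ for $n>n_2$. Using \eqref{eq:start} for $n\le n_2$, we obtain for all $n$
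\[
t_n^{2\theta}\|W^n\|^2\le\frac14B_n^2+C\Big(\Lambda^2+\sum_{j=1}^{n-1}m_jB_j^2\Big).
\]
The right side is nondecreasing in $n$, and
$B_n^2\le2\Lambda^2+2\max_{1\le j\le n}t_j^{2\theta}\|W^j\|^2$. Therefore
$B_n^2\le C\Lambda^2+C\sum_{j<n}m_jB_j^2$, and the discrete Gronwall inequality
gives $B_n\le C\Lambda$.
\end{proof}

\section{Interpolation estimates}\label{sec:interp}

In this section, $v$ is a $C^3$ function on $(0,T]$ with values in a Hilbert
space with norm $|\cdot|$, and the mesh is \eqref{eq:mesh}. Let $\Psi$ be a
continuous function on $(0,T]$ that equals $v-\check v$ on $[t_1,T]$. We assume,
for some $\nu\in[-1/2,3/2]$, that
\begin{equation}\label{eq:vreg}
|v''(t)|+t|v'''(t)|\le ct^{\nu-2}\ \text{ on }(0,T],\qquad
|\Psi(s)|\le c\,t_1^{\nu+1/2}s^{-1/2}\ \text{ on }I_1.
\end{equation}
The increments of $\fInt^\alpha\Psi$ were estimated to second order in (Mustapha
(2020), Mustapha et al.\ (2021)) for $\nu>0$ and sufficiently large $\gamma$. We
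need every $\gamma\ge1$ as well as $\nu\le0$, so we give a direct proof. It rests
on the fact that $\Psi$ has nearly the same shape on neighbouring intervals. For
$0<x<1$, put
\[
\psi_j(x)=\Psi(t_{j-1}+x\tau_j),\qquad
w_{n,j}(x)=\tau_j\,\omega_\alpha(t_n-t_{j-1}-x\tau_j).
\]

\begin{lemma}\label{lem:shape}
We have $|\psi_j|\le Ct_j^\nu j^{-2}$ for $j\ge2$. For $3\le j\le n$,
\[
|w_{n,j}\psi_j-w_{n-1,j-1}\psi_{j-1}|\le Ct_j^\nu j^{-3}\,w_{n,j}.
\]
\end{lemma}
\begin{proof}
The first claim follows from the error formula for linear interpolation,
\begin{equation}\label{eq:green}
\psi_j(x)=-\tau_j^2\int_0^1\big(\min\{x,y\}-xy\big)\,v''(t_{j-1}+y\tau_j)\,dy.
\end{equation}
For $j\ge3$, the same formula gives, with maxima taken over $[t_{j-2},t_j]$,
\[
|\psi_j-\psi_{j-1}|\le(\tau_j^2-\tau_{j-1}^2)\max|v''|+\tau_j^3\max|v'''|
\le Ct_j^\nu j^{-3}.
\]
Next, $w_{n,j}=\tau_j\omega_\alpha\big((1-x)\tau_j+\tau_{j+1}+\dots+\tau_n\big)$,
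and $w_{n-1,j-1}$ is obtained by replacing each $\tau_i$ with $\tau_{i-1}$. All
the ratios $\tau_i/\tau_{i-1}$ involved lie in $[1,1+C/j]$. Hence
$|w_{n,j}-w_{n-1,j-1}|\le Cj^{-1}w_{n,j}$, and the second claim follows.
\end{proof}

\begin{theorem}\label{thm:interp}
Assume \eqref{eq:vreg}, and let $0\le p\le2$ with $p<\gamma(1+\nu)$. Put $Z^0=0$
and $Z^n=\fInt^\alpha\Psi(t_n)$. Then
\[
|Z^n|+n|\Delta Z^n|\le Ct_n^{\nu+\alpha}n^{-p},\qquad1\le n\le N.
\]
The constant depends only on $c$, $\gamma$ and a positive lower bound for
$\gamma(1+\nu)-p$.
\end{theorem}
\begin{proof}
For $n\le2$, it is enough to note that $|\Psi(s)|\le Ct_1^{\nu+1/2}s^{-1/2}$ on
$(0,t_2)$. Let $n\ge3$ and $J=\lceil n/2\rceil$. Then $t_n-t_J$ and
$t_{n-1}-t_{J-1}$ are both at least $t_n/C$. By Lemma~\ref{lem:shape} and
\eqref{eq:sum},
\[
\int_0^{t_n}|\Psi|\,ds\le C\sum_{j=1}^nt_j^{1+\nu}j^{-3}\le Ct_n^{1+\nu}n^{-p},
\qquad|\Psi|\le Ct_n^\nu n^{-2}\ \text{ on }(t_{J-1},t_n).
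\]
Splitting the integral that defines $Z^n$ at $t_J$ gives the bound for $|Z^n|$.
For the increment, write
\begin{align*}
\Delta Z^n={}&\int_0^{t_{J-1}}\big(\omega_\alpha(t_n-s)-\omega_\alpha(t_{n-1}-s)\big)\Psi\,ds
+\int_{I_J}\omega_\alpha(t_n-s)\Psi\,ds\\
&+\sum_{j=J+1}^n\int_0^1\big(w_{n,j}\psi_j-w_{n-1,j-1}\psi_{j-1}\big)\,dx.
\end{align*}
The three terms are bounded, respectively, by
\[
C\tau_nt_n^{\alpha-2}\,t_n^{1+\nu}n^{-p},\qquad
C\tau_nt_n^{\alpha-1}\,t_n^\nu n^{-2},\qquad
Ct_n^\nu n^{-3}\,\omega_{\alpha+1}(t_n).
\]
Each of these is at most $Ct_n^{\nu+\alpha}n^{-1-p}$.
\end{proof}

\section{Error analysis}\label{sec:error}

Let $u$ satisfy \eqref{eq:reg} with $-\alpha\le\sigma<1$, and also
\eqref{eq:reg0} if $\sigma\le0$. Put
\[
\mu=\sigma+\alpha,\qquad\nu=\sigma+\alpha/2\in(-1/2,3/2).
\]
Since $u_0$ may lie outside $H^1_0(\Omega)$, we modify the interpolant at the
origin. Let $\tilde u$ be continuous and piecewise linear, with
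\[
\tilde u(t_n)=u(t_n)\ \text{ for }n\ge1,\qquad
\tilde u(0)=\begin{cases}u_0,&\sigma>0,\\u(t_1),&\sigma\le0.\end{cases}
\]
Define $\Phi=U-\tilde u$ and $\Psi=u-\tilde u$. Let $Z^n$ be as in
Theorem~\ref{thm:interp}, and let
\[
\xi^n=\int_{I_n}(F-F^{n-\frac12})\,\Ba u\,dt.
\]
Sum the scheme over the first $n$ steps, and subtract \eqref{eq:ibvp} integrated
over $(0,t_n)$. For $n\ge1$ we have $\Phi^n=U(t_n)-u(t_n)$ and
\begin{equation}\label{eq:error}
\Phi^n+\sum_{j=1}^n\A_j\Delta(\fInt^\alpha\Phi)^j=G_1^n+G_2^n,\qquad
G_1^n=\sum_{j=1}^n\A_j\Delta Z^j,\quad G_2^n=\sum_{j=1}^n\nabla\cdot\xi^j.
\end{equation}
We estimate the two consistency terms in turn.

\begin{lemma}\label{lem:G1}
If $0\le p\le2$ and $p<\gamma(1+\nu)$, then
$\|G_1^n\|_{-1}+n\|\Delta G_1^n\|_{-1}\le Ct_n^{\nu+\alpha}n^{-p}$.
\end{lemma}
\begin{proof}
We first verify the second condition in \eqref{eq:vreg} in the norm
$\|\cdot\|_1$. If $\sigma>0$, then $\nu>\alpha/2$, and integrating \eqref{eq:reg}
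from $T$ gives
\begin{equation}\label{eq:H1}
\|u(t)\|_1+t^{1-\alpha/2}\|u'(t)\|_1+t^{2-\alpha/2}\|u''(t)\|_1\le C.
\end{equation}
Thus $u\in C([0,T];H^1_0(\Omega))$, formula \eqref{eq:green} holds for $j=1$ too,
and $\|\Psi\|_1\le Mt_1^\nu/\nu$ on $I_1$. If $\sigma\le0$, then $|\nu|\le1/2$
and $\|u'(t)\|_1\le Ct^{\nu-1}$, so that
\[
\|\Psi(s)\|_1\le C\int_s^{t_1}q^{\nu-1}\,dq\le Ct_1^{\nu+1/2}s^{-1/2}
\qquad\text{on }I_1.
\]
In both cases Theorem~\ref{thm:interp} applies in $H^1_0(\Omega)$. It remains to
use \eqref{eq:sum} and the inequalities
\[
\|\Delta G_1^n\|_{-1}\le C\|\Delta Z^n\|_1,\qquad
\|G_1^n\|_{-1}\le C\Big(\|Z^n\|_1+\sum_{j=1}^{n-1}\tau_j\|Z^j\|\Big),
\]
the second of which follows from \eqref{eq:sbp}.
\end{proof}

The first bound in the next lemma is essentially in (Section~5, Mustapha et al.\
(2021)).

\begin{lemma}\label{lem:G2}
We have $\|\xi^n\|\le Ct_n^{1+\alpha}n^{-3}$. If $\sigma>0$, then also
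$\|\xi^n\|_1\le Ct_n^{1+\alpha}n^{-3}$.
\end{lemma}
\begin{proof}
Put $y=\Ba u$. By \eqref{eq:reg}, $\|y\|_i+t\|y'\|_i\le Ct^{\alpha-1}$ for $i=0$.
If $\sigma>0$, the same holds for $i=1$, as one sees from \eqref{eq:H1} after
differentiating
\begin{equation}\label{eq:scaling}
\fInt^\alpha u(t)=t^\alpha\int_0^1\omega_\alpha(1-x)\,u(tx)\,dx.
\end{equation}
In $W^1_\infty(\Omega)$, the function $F-F^{n-\frac12}$ is $O(\tau_n)$ on $I_n$.
Its integral over $I_n$ is the error of the trapezoidal rule, and so is
$O(\tau_n^3)$. The first fact settles $n=1$. For $n\ge2$, write
$y=(y-y(t_n))+y(t_n)$ to obtain
$\|\xi^n\|_i\le C\tau_n^3(t_n^{\alpha-2}+t_n^{\alpha-1})\le Ct_n^{1+\alpha}n^{-3}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$, $-\alpha\le\sigma<1$ and $\gamma\ge1$. Suppose that the
solution $u$ of \eqref{eq:ibvp} satisfies \eqref{eq:reg}, and also
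\eqref{eq:reg0} if $\sigma\le0$. Let $U$ be the $L1$ solution on the mesh
\eqref{eq:mesh}, with $N$ large enough for \eqref{eq:step}. Then, for
$0\le\theta<1-\max\{\alpha/2,\sigma\}$ and $1\le n\le N$,
\begin{equation}\label{eq:main}
t_n^\theta\,\|U(t_n)-u(t_n)\|\le C\tau^{\min\{\gamma(\sigma+\alpha+\theta),\,2\}}.
\end{equation}
Moreover, if $\alpha\ge\alpha_0>0$ and $\sigma\le\sigma_0<1$, then
\begin{equation}\label{eq:robust}
\|U(t_n)-u(t_n)\|\le C\sqrt{L_N}\;\tau^{\min\{\gamma(\sigma+\alpha),\,2\}},\qquad
L_N=1+\min\Big\{\log N,\frac1{|2-\gamma(\sigma+\alpha)|}\Big\},
\end{equation}
with a constant that depends on $\alpha$ and $\sigma$ only through $\alpha_0$,
$\sigma_0$ and $M$.
\end{theorem}
\begin{proof}
Let $p_*=\min\{\gamma(\mu+\theta),2\}$. The restriction on $\theta$ ensures that
$p_*<\gamma(1+\nu)$ and $p_*<\gamma(1+\alpha)$. We first deal with $G_2$.

If $\sigma>0$, then $\Phi^0=0$. Write $\Phi=W+\Phi_2$, where $W$ and $\Phi_2$
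solve \eqref{eq:summed} with zero initial values and with right sides $G=G_1$ and
$G_2$, respectively. Theorem~\ref{thm:stab} with $f^j=\nabla\cdot\xi^j$,
Lemma~\ref{lem:G2} and \eqref{eq:sum} give
\begin{equation}\label{eq:Phi2}
\|\Phi_2^n\|\le C\sum_{j=1}^Nt_j^{1+\alpha}j^{-3}\le C\tau^{p_*}.
\end{equation}
If $\sigma\le0$, put $W=\Phi$, $\Phi_2=0$ and $G=G_1+G_2$. In this case
$\nu\le\alpha$, so Lemma~\ref{lem:G2} and \eqref{eq:sum} show that $G_2$ also
satisfies the bound of Lemma~\ref{lem:G1}. By \eqref{eq:reg0},
$\|W^0\|\le Mt_1^\mu$.

In both cases, therefore, $W$ solves \eqref{eq:summed} with
\begin{equation}\label{eq:cons}
\|W^0\|\le M\tau^{\gamma\mu},\qquad
\|G^n\|_{-1}+n\|\Delta G^n\|_{-1}\le Ct_n^{\mu+\alpha/2}n^{-p},
\end{equation}
for every $p\in[0,2]$ with $p<\gamma(1+\nu)$. Take $p=p_*$. Since
$n^{-p}=\tau^pt_n^{-p/\gamma}$ and $p/\gamma\le\mu+\theta$, condition
\eqref{eq:data} holds with $\Lambda=C\tau^{p_*}$. Theorem~\ref{thm:wstab} and
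\eqref{eq:Phi2} now prove \eqref{eq:main}.

For \eqref{eq:robust}, let $\theta=0$ and take $p=\min\{\gamma(\mu+1/4),2\}$ in
\eqref{eq:cons}. Then $\gamma(1+\nu)-p\ge1/4$ and
$\gamma(1+\alpha)-p_*\ge1-\sigma_0$, so the constants in \eqref{eq:Phi2} and
\eqref{eq:cons} are uniform in the stated sense. This time we use
Theorem~\ref{thm:stab} in place of Theorem~\ref{thm:wstab}, and obtain
\[
\|W^n\|^2\le C\Big(\|W^0\|^2+\sum_{j=1}^N\frac{\|\Delta G^j\|_{-1}^2}{m_j}\Big)
\le C\tau^{2\gamma\mu}\sum_{j=1}^Nj^{2(\gamma\mu-p)-1}.
\]
If $\gamma\mu\le2$, then $p-\gamma\mu=\min\{\gamma/4,2-\gamma\mu\}$ and the sum
is at most $CL_N$. If $\gamma\mu>2$, then $p=2$ and the sum is at most
$CL_NN^{2\gamma\mu-4}$. This proves \eqref{eq:robust}.
\end{proof}

\begin{remark}
By \eqref{eq:main}, the error is $O(\tau^2)$ away from $t=0$ whenever
$\gamma>2/(1+\min\{\sigma+\alpha/2,\alpha\})$. Thus $\gamma=2$ suffices if
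$\sigma>-\alpha/2$, and $\gamma=4$ always suffices. We do not claim that the
constant in \eqref{eq:main} is bounded as $\alpha\to1$. The $\alpha$-robust
estimate is \eqref{eq:robust}, which loses a factor $\sqrt{\log N}$ at
$\gamma(\sigma+\alpha)=2$.
\end{remark}

\section{A fully discrete scheme and sharpness of the rates}\label{sec:full}

\subsection{A fully discrete scheme}
Let $S_h\subset H^1_0(\Omega)$ be the space of continuous piecewise linear finite
elements on a shape-regular mesh of size $h$. Let $R_h$ be the Ritz projection
for the form $\iprod{\kappa\nabla\cdot,\nabla\cdot}$. We take $\kappa$ Lipschitz,
so that the standard estimate $\|v-R_hv\|\le Ch^2\|v\|_2$ holds. The fully
discrete solution $U_h$ takes values in $S_h$, starts from $R_hu_0$, and
satisfies the $L1$ scheme for all test functions in $S_h$.

\begin{theorem}
In addition to the hypotheses of Theorem~\ref{thm:main}, let $\sigma>0$ and
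$\|u_0\|_2+t^{1-\sigma}\|u'(t)\|_2\le M$. Then, with $C$ independent of $h$,
\[
\|U_h(t_n)-u(t_n)\|\le
C\big(h^2+t_n^{-\theta}\tau^{\min\{\gamma(\sigma+\alpha+\theta),\,2\}}\big).
\]
\end{theorem}
\begin{proof}
The proofs in Section~\ref{sec:stab} apply, with the same constants, when
$L_2(\Omega)$ and $H^1_0(\Omega)$ are both replaced by $S_h$. Put $\rho=u-R_hu$.
The function $U_h-R_h\check u$ vanishes at $t=0$. For test functions in $S_h$, it
satisfies \eqref{eq:error} with the extra right side $\sum_{j\le n}(f^j+g^j)$,
where
\[
f^j=\Delta\rho^j,\qquad
g^j=\nabla\cdot\big(F^{j-\frac12}\Delta(\fInt^\alpha\check\rho)^j\big).
\]
The contribution of $G_1+G_2$ is bounded as in Theorem~\ref{thm:main}. Next,
$\|\check\rho(0)\|\le Ch^2$ and $\|\check\rho'(s)\|\le Ch^2s^{\sigma-1}$. Hence
$\sum_j\|f^j\|\le Ch^2$ and $\|\Ba\check\rho\|\le Ch^2\omega_\alpha$, and the
latter gives $\|g^j\|_{-1}\le Ch^2m_j$. By \eqref{eq:stab}, the extra terms
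contribute $O(h^2)$. Finally, $\|\rho(t_n)\|\le Ch^2$.
\end{proof}

\subsection{Sharpness of the rates}
The exponent in \eqref{eq:main} is the best possible under our regularity
assumptions.

\begin{theorem}\label{thm:sharp}
Let $\Omega=(0,\pi)$, $\kappa=1$ and $F=0$, and let $\alpha,\sigma,\gamma,\theta$
be as in Theorem~\ref{thm:main}. There are $M,c>0$ such that, for each large $N$,
some solution of \eqref{eq:ibvp} satisfies \eqref{eq:reg}, \eqref{eq:reg0} and
\[
\max_{1\le n\le N}t_n^\theta\|U(t_n)-u(t_n)\|\ge
c\,\tau^{\min\{\gamma(\sigma+\alpha+\theta),\,2\}}.
\]
\end{theorem}
\begin{proof}
Let $\phi_i=\sqrt{2/\pi}\,\sin ix$, and choose the data so that $u=v(t)\phi_i$.
Then $U-\check u=y(t)\phi_i$, where $y(0)=0$ and
\begin{equation}\label{eq:scalar}
y(t_n)+i^2\fInt^\alpha y(t_n)=i^2\fInt^\alpha(v-\check v)(t_n).
\end{equation}

Suppose first that $\gamma(\mu+\theta)\le2$, and let $t_1\le1$. Take
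$i=\lceil t_1^{-\alpha/2}\rceil$ and $v(t)=t_1^\mu\varphi(t/t_1)$, where
$\varphi\ge0$ is a fixed nonzero smooth function supported in $(1/2,1)$. Since
$\|\phi_i\|_1\le Ct_1^{-\alpha/2}$, and in view of \eqref{eq:scaling}, conditions
\eqref{eq:reg} and \eqref{eq:reg0} hold with $M$ independent of $N$. Here
$\check v=0$, so \eqref{eq:scalar} gives
\[
t_1^\theta y(t_1)=\frac{i^2t_1^\alpha}{1+i^2t_1^\alpha/\Gamma(\alpha+2)}\,
t_1^{\mu+\theta}\,\fInt^\alpha\varphi(1)
\ge\frac12\,\fInt^\alpha\varphi(1)\,\tau^{\gamma(\mu+\theta)}.
\]

If $\gamma(\mu+\theta)>2$, take $i=1$ and $v(t)=t^2$. Put
$\varepsilon=\max_nt_n^\theta|y(t_n)|$, so that
$|y(s)|\le C\varepsilon s^{-\theta}$. As $v-\check v$ has one sign and
$\theta<1$, equation \eqref{eq:scalar} with $n=N$ implies
\[
C\varepsilon\ge\omega_\alpha(T)\int_0^T|v-\check v|\,ds
=\frac{\omega_\alpha(T)}6\sum_{j=1}^N\tau_j^3
\ge\frac{\omega_\alpha(T)\,T^3}{6N^2}.\qedhere
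\]
\end{proof}

\subsection{Comparison with published numerical results}
The two test solutions in (Section~6, Mustapha et al.\ (2021)) have the form
\[
u=\sum_{m\ge0}b_m\lambda_m^{-s}\sin(\lambda_mx)\,E_{\alpha,1}(-\lambda_m^2t^\alpha),
\qquad\lambda_m=(2m+1)\pi,
\]
where the $b_m$ are bounded and $E_{\alpha,1}$ is the Mittag-Leffler function.
Example~1 has $s=3$ and Example~2 has $s=2$. With $z=\lambda_m^2t^\alpha$, the
standard bounds are $t^j|\partial_t^jE_{\alpha,1}(-z)|\le C\min\{z,1/z\}$ for
$j\ge1$ and $|1-E_{\alpha,1}(-z)|\le C\min\{z,1\}$. Splitting the Parseval sums
at $z=1$ shows that our hypotheses hold with $\sigma=\alpha/4$ in Example~1 and
with $\sigma=-\alpha/4$ in Example~2.

For Example~1, \eqref{eq:main} with $\theta=0$ gives the order
$\min\{5\alpha\gamma/4,2\}$. In Example~2 the error was measured with the weight
$t_n^{\alpha/4}$, and \eqref{eq:main} with $\theta=\alpha/4$ gives the order
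$\min\{\alpha\gamma,2\}$. These are the two empirical laws stated in that paper.
Table~\ref{tab:rates} compares them with some of the rates reported there. We
have made no new computations.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cccccc|cccc|}
\hline
&\multicolumn{6}{c|}{Example 1}&\multicolumn{4}{c|}{Example 2}\\
\hline
$\alpha$&0.7&0.7&0.7&0.5&0.4&0.4&0.8&0.8&0.4&0.4\\
$\gamma$&1&1.6&2.3&3.2&3&4&1&2.5&3&5\\
\hline
proved&0.875&1.4&2&2&1.5&2&0.8&2&1.2&2\\
reported&0.864&1.402&1.986&1.966&1.502&1.945&0.801&1.969&1.199&1.958\\
\hline
\end{tabular}
\caption{Orders given by Theorem~\ref{thm:main}, and the rates reported for
$N=256$ in (Mustapha et al.\ (2021)).}
\label{tab:rates}
\end{table}

\begin{thebibliography}{99}\small
\bibitem{AAK} A. Alsaedi, B. Ahmad and M. Kirane (2015), Maximum principle for
certain generalized time and space fractional diffusion equations, \emph{Quart.
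Appl. Math.} 73.

\bibitem{HLS} C. Huang, K. N. Le and M. Stynes (2020), A new analysis of a
numerical method for the time-fractional Fokker--Planck equation with general
forcing, \emph{IMA J. Numer. Anal.} 40.

\bibitem{JLZ} B. Jin, B. Li and Z. Zhou (2020), Subdiffusion with time-dependent
coefficients: improved regularity and second-order time stepping, \emph{Numer.
Math.} 145, 883--913.

\bibitem{KM} N. Kopteva and X. Meng (2020), Error analysis for a
fractional-derivative parabolic problem on quasi-graded meshes using barrier
functions, \emph{SIAM J. Numer. Anal.} 58; arXiv:1905.07426.

\bibitem{KW} N. Kopteva and L. Wang (2026), Error analysis of a backward L2
method on graded meshes for linear and semilinear subdiffusion equations,
arXiv:2610.23780.

\bibitem{LMM16} K. N. Le, W. McLean and K. Mustapha (2016), Numerical solution of
the time-fractional Fokker--Planck equation with general forcing, \emph{SIAM J.
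Numer. Anal.} 54, 1763--1784.

\bibitem{LMM18} K. N. Le, W. McLean and K. Mustapha (2018), A semidiscrete finite
element approximation of a time-fractional Fokker--Planck equation with nonsmooth
initial data, \emph{SIAM J. Sci. Comput.} 40; arXiv:1902.03204.

\bibitem{LLL} H.-L. Liao, N. Liu and P. Lyu (2023), Discrete gradient structure
of a second-order variable-step method for nonlinear integro-differential models,
arXiv:2301.12474.

\bibitem{MM} W. McLean and K. Mustapha (2022), Uniform stability for a spatially
discrete, subdiffusive Fokker--Planck equation, \emph{Numer. Algorithms} 89,
1441--1463.

\bibitem{MMAK} W. McLean, K. Mustapha, R. Ali and O. M. Knio (2020), Regularity
theory for time-fractional advection-diffusion-reaction equations, \emph{Comput.
Math. Appl.} 79; arXiv:1902.00850.

\bibitem{M20} K. Mustapha (2020), An $L1$ approximation for a fractional
reaction-diffusion equation, a second-order error analysis over time-graded
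meshes, \emph{SIAM J. Numer. Anal.} 58; arXiv:1909.06739.

\bibitem{MKL} K. Mustapha, O. M. Knio and O. P. Le Ma\^{\i}tre (2021), A
second-order accurate numerical scheme for a time-fractional Fokker--Planck
equation, arXiv:2106.14146 (the version cited here); published in \emph{IMA J.
Numer. Anal.} 43 (2023).

\bibitem{MMD} K. Mustapha, W. McLean and J. Dick (2024), An $\alpha$-robust and
second-order accurate scheme for a subdiffusion equation, arXiv:2401.04946.

\bibitem{NS} J. A. Nitsche and A. H. Schatz (1974), Interior estimates for
Ritz--Galerkin methods, \emph{Math. Comp.} 28.

\bibitem{QTY} C. Quan, T. Tang and J. Yang (2020), How to define
dissipation-preserving energy for time-fractional phase-field equations,
arXiv:2007.14855.

\bibitem{QTWY} C. Quan, T. Tang, B. Wang and J. Yang (2022), A decreasing upper
bound of energy for time-fractional phase-field equations, arXiv:2202.12192.
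\end{thebibliography}

\end{document}
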